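\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{An elementary proof of escape of mass along Hecke rays\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemarsky, Paulin and Shapira proved that, over a global function
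field, the periodic measures of the diagonal group on the space of
$2$-lattices lose a definite part of their mass along every rational
Hecke ray. We give a short proof of this theorem, with the same
constant, using only $2\times2$ matrices. We also reprove their
result that uncountably many rays have limit measures charging every
periodic orbit. Here an explicit approximation replaces the decay of
matrix coefficients and the effective equidistribution of Hecke points.
\end{abstract}

\section{Introduction}

Fix a finite field $\FF_q$ of characteristic $p$, and write
$R=\FF_q[Y]$, $K=\FF_q(Y)$ and $K_\infty=\FF_q((Y^{-1}))$. The
homothety classes $[\Lambda]$ of the lattices $\Lambda=gR^2$, for
$g\in\GL_2(K_\infty)$, form the space $X=\PGL_2(K_\infty)/\PGL_2(R)$,
on which the diagonal group $A$ acts. When the orbit $Ax$ is compact,
we call $x$ {\it periodic} and write $\mu_x$ for the $A$-invariant
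probability measure on $Ax$.

Fix a periodic point $x_0=[\Lambda_0]$ and a prime ideal $\nu=\pi R$.
Passing repeatedly from a lattice to a sublattice with quotient
$R/\nu$ generates the {\it Hecke tree} of $x_0$. Its space of ends is
$\Omega=\PP^1(K_\nu)$, where $K_\nu$ is the $\nu$-adic completion of
$K$, and the ends in $\PP^1(K)$ are the {\it rational} ones. Let
$(x_n^\xi)_{n\in\NN}$ be the ray from $x_0$ to $\xi\in\Omega$. Its
vertices are periodic, and $\Theta_\xi$ denotes the set of weak-star
accumulation points of $(\mu_{x^\xi_n})_{n\in\NN}$. In the terminology
of Kemarsky, Paulin and Shapira \cite{KPS}, the end $\xi$ has
\begin{itemize}
\item {\it $c$-escape of mass} if some $\theta\in\Theta_\xi$ has
  $\theta(X)\le1-c$,
\item {\it uniform $c$-escape of mass} if this holds for all
  $\theta\in\Theta_\xi$.
\end{itemize}

Our constants are read off from one polynomial. There is a diagonal
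matrix $\delta$, with diagonal entries of different degrees, such that
$\delta\Lambda_0=\Lambda_0$ and such that $\pi$ divides the
discriminant $\Delta=(\tr\delta)^2-4\det\delta$ (see Section
\ref{sec:period}). If $\pi^s$ is the largest power of $\pi$ dividing
$\Delta$, we put
\begin{equation}\label{eq:kappa}
\kappa=\frac{s\deg\pi}{\deg\Delta}\;\in\;]0,1]\;.
\end{equation}
The purpose of this paper is to give a simple proof of the main
theorem of \cite{KPS} (Theorem 1 there), in the following form.

\begin{theo}\label{th:main}
Every rational end has uniform $\frac{\kappa}{p}$-escape of mass. It
also has $\kappa$-escape of mass.
\end{theo}

Examples with $\kappa=1$ then give \cite[Theo.~2]{KPS}, over any
finite field.

\begin{coro}\label{co:full}
For each $q$, one may choose $\nu$ and $x_0$ so that $\Theta_\xi$
contains the zero measure whenever $\xi$ is rational.
\end{coro}

The same method yields the two remaining theorems of the introduction
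of that paper, \cite[Theo.~3 and 4]{KPS}, in the combined form of
\cite[\S4.4]{KPS}.

\begin{theo}\label{th:exotic}
There is a dense $G_\delta$ (hence uncountable) set of ends $\xi$
which have $\kappa$-escape of mass and are such that, for every
periodic $y\in X$, some $\theta\in\Theta_\xi$ satisfies
$\theta\ge\frac{\kappa}{4}\,\mu_y$.
\end{theo}

Like \cite{KPS}, we prove both theorems over an arbitrary global
function field, and we keep track of the cusp which receives the mass
(Theorems \ref{th:maingen} and \ref{th:exoticgen}). The cusp is
identified here for all rational ends, and not only for those called
$S$-rational in \cite{KPS}.

\medskip
The mechanism behind Theorem \ref{th:main} is the discovery of
\cite{KPS}: because of the Frobenius map, the period of $x_n^\xi$ is
at most linear in $n$, while a rational ray goes to infinity in $X$ at
linear speed. In \cite{KPS}, the first fact is proved in the
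Bruhat--Tits tree of a splitting field over $K_\nu$, by partitioning
its spheres and comparing the sizes of the orbits in the various
pieces. The second is proved in an $S$-arithmetic quotient with a
commensurability argument, and the two are combined using the shape of
the geodesics in the modular graph. Here the first fact is a single
identity, Equation \eqref{eq:lucas}, and the rest comes from one
vector common to all the lattices of the ray.

For Theorem \ref{th:exotic} we take a different route. In order to
find vertices near a given periodic orbit, \cite[\S4.3]{KPS} deduces
from the exponential decay of matrix coefficients an effective
equidistribution theorem for sectors of Hecke spheres. We neither use
nor recover that theorem. Instead we write down suitable vertices, by
approximating one element of $K_\infty$ by fractions $a/\pi^m$.

\medskip
In characteristic zero, Aka and Shapira \cite{AS} showed that the
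analogous measures equidistribute along all rays with at most two
exceptions. A precursor of Theorem \ref{th:main} is due to de Mathan
and Teuli\'e \cite[Theo.~4.5]{dMT}, whose work shows that the partial
quotients of the series $\pi^nf$ have unbounded degrees when $f$ is a
quadratic irrational. Paulin and Shapira \cite{PS} strengthened this
using \cite{KPS}. The uniform escape of mass is not always full, by
the examples of Nesharim, Shapira and Soffer Aranov \cite{NSS} and of
Soffer Aranov and Robertson \cite{SR}. These last three papers refer
to \cite{KPS} for the general theorem, and we know of no other proof
of it.

The tools used below are classical. Equation \eqref{eq:lucas} is
Lucas's congruence $U_p\equiv\Delta^{(p-1)/2}\bmod p$ \cite{Luc}, read
in characteristic $p$. Detecting divergence by short vectors goes
back to Mahler, and Lemma \ref{le:shadow} rests on the usual
contraction of triangular matrices by the diagonal group.

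\section{Global function fields and lattices}\label{sec:background}

From now on, $K$ is any global function field over $\FF_q$, with a
fixed place $\infty$, completion $K_\infty$ and valuation ring
$O_\infty$. We write $\deg=-v_\infty$, and the degree of a vector is
the largest degree of its coordinates. Let $R$ be the ring of elements
of $K$ with no pole other than $\infty$. It is a Dedekind ring,
discrete and cocompact in $K_\infty$. Its nonzero elements have
nonnegative degree, and those of degree $0$ are the units (see
\cite{Ros} for background).

Let $\Gamma$ be the image of $\GL_2(R)$ in $G=\PGL_2(K_\infty)$, so
that $X=G/\Gamma$ is the space of classes $[gR^2]$. We put
$$
\alpha(t)=\begin{pmatrix}1&0\\0&t\end{pmatrix}
\quad{\rm and}\quad
u(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},
$$
and $A$ is the image of $\alpha(K_\infty^\times)$ in $G$.

\subsection{Periodic orbits}

A point $x\in X$ is periodic exactly when $\alpha(\tau)x=x$ for some
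$\tau$ of positive degree. We then call $T=\deg\tau$ {\it a period} of
$x$. The measure $\mu_x$ is the image under $t\mapsto\alpha(t)x$ of
the Haar probability measure of $K_\infty^\times/\tau^\ZZ$, for which
$\deg t$ is uniformly distributed modulo $T$. Therefore, if a Borel
set $U$ contains $\alpha(t)x$ whenever $\deg t$ lies in a given set of
$L$ consecutive integers, then
\begin{equation}\label{eq:time}
\mu_x(U)\ge\min\{1,\,L/T\}\;.
\end{equation}

\subsection{Hecke rays}

Fix a periodic point $x_0=[\Lambda_0]$, with $\Lambda_0=g_0R^2$, and a
nonzero prime ideal $\nu$ of $R$, with completions $O_\nu\subset
K_\nu$. We assume that $\nu=\pi R$ is principal. This is also the
setting of \cite[\S2.1]{KPS}, where it is expressed by the equality
$R[\pi^{-1}]\cap O_\nu=R$. Remark \ref{re:nonprincipal} treats the
other primes.

Under the usual identification of the ends of the Hecke tree with the
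lines $\xi\subset K_\nu^2$ (see \cite[\S II.1.1]{Ser}), the ray towards
$\xi\in\Omega=\PP^1(K_\nu)$ is given by
\begin{equation}\label{eq:ray}
x_n^\xi=[\Lambda_n^\xi]\;,\qquad
\Lambda_n^\xi=g_0\big(R^2\cap(\xi+\nu^nO_\nu^2)\big)\;.
\end{equation}
Thus $\nu^n\Lambda_0\subset\Lambda^\xi_n\subset\Lambda_0$, and
$x_n^\xi$ is a locally constant function of $\xi$.

\subsection{Cusps}

The space $X$ has a metrisable compactification $\widehat X$ by the
finite set of {\it cusps} $\Gamma\backslash\PP^1(K)$, which are the
ends of the quotient of the tree of $G$ by $\Gamma$
\cite[\S II.2.3]{Ser}. In terms of lattices, if $h\in\GL_2(K)$ has
first column $w$, then the cusp of the line $Kw$ is the limit of the
sets $\GL_2(O_\infty)\,\alpha(t)h^{-1}[R^2]$ as $\deg t\to+\infty$. In
what follows, the elements of $\Theta_\xi$ are taken to be probability
measures on $\widehat X$, so that the lost mass sits on the cusps.

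A lattice with a very short vector, relative to its covolume, lies
outside any given compact subset of $X$. This obvious half of Mahler's
criterion is enough for Theorem \ref{th:main}. In order to name the
cusp, we use its standard refinement below.

\begin{lemm}\label{le:cusp}
Let $w\in K^2-\{0\}$ and let $U$ be a neighbourhood of the cusp of
$Kw$. Then $[gR^2]\in U$ as soon as $\deg\det g-2\deg(gw)$ is large
enough.
\end{lemm}

\dem With $h$ as above, write $gh=o\,\alpha(t)u(r)$ up to a scalar,
where $o\in\GL_2(O_\infty)$. The quantity in the statement is $\deg
t-\deg\det h$. There is a nonzero ideal $I$ of $R$ with
$h\,u(I)h^{-1}\subset\GL_2(R)$, and $K_\infty/I$ is compact. So
without changing $gR^2$, we may keep $r$ in a fixed compact set. For
$\deg t$ large, we then have
$g=o\,u(r/t)\,\alpha(t)h^{-1}\in\GL_2(O_\infty)\,\alpha(t)h^{-1}$.
\cqfd

\section{Linear growth of the periods}\label{sec:period}

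As $x_0$ is periodic, some $\delta=\diag(\lambda',\lambda)$ with
$\deg\lambda>\deg\lambda'$ satisfies $\delta\Lambda_0=\Lambda_0$. Then
$g_0^{-1}\delta g_0\in\GL_2(R)$, so $\tr\delta\in R$ and $\det\delta\in
R^\times$. In particular $\deg\lambda'=-\deg\lambda$, and the
discriminant $\Delta=(\lambda-\lambda')^2$ is an element of $R$ with
$$
\deg\Delta=2\deg\lambda=\deg(\lambda/\lambda')\;.
$$
Some power of $g_0^{-1}\delta g_0$ is trivial in the finite group
$\GL_2(R/\nu)$, so we may choose $\delta$ with $\Delta\in\nu$. We fix
any such $\delta$, put $s=v_\nu(\Delta)\ge1$, and define $\kappa$ by
Equation \eqref{eq:kappa}.

\begin{prop}\label{pr:period}
If $Q$ is a power of $p$ and $2n\le s(Q-1)$, then $x_n^\xi$ is
periodic for every $\xi\in\Omega$, with $Q\deg\Delta$ as a period.
\end{prop}

\dem By the Cayley--Hamilton theorem, $\delta^Q=a+b\,\delta$ with
$a,b\in R$. Subtracting the two diagonal entries gives
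\begin{equation}\label{eq:lucas}
b=\frac{\lambda^Q-\lambda'^{\,Q}}{\lambda-\lambda'}
=(\lambda-\lambda')^{Q-1}\;.
\end{equation}
Hence $b^2=\Delta^{Q-1}$, so that $b\in\nu^n$ and
$\delta^Q\Lambda_n^\xi\subset\Lambda_n^\xi+\nu^n\Lambda_0=\Lambda_n^\xi$.
Both lattices have the same index in $\Lambda_0$, so they are equal.
\cqfd

\section{Limit measures along Hecke rays}

\subsection{Rational rays}

The following statement contains Theorem \ref{th:main}.

\begin{theo}\label{th:maingen}
Let $\xi\in\PP^1(K)$ and let $z=\Gamma\xi$ be its cusp. Then
$\theta(\{z\})\ge\kappa/p$ for every $\theta\in\Theta_\xi$, and
$\theta(\{z\})\ge\kappa$ for some $\theta\in\Theta_\xi$.
\end{theo}

\dem Let $M=\xi\cap R^2$ and $w\in M-\{0\}$. The module $R^2/M$ is
torsion free, hence projective, so we may write $R^2=M\oplus M'$. Let
$\sigma\in\GL_2(K)$ act by $1$ on $M$ and by $\pi$ on $M'$. By
Equation \eqref{eq:ray},
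$$
\Lambda_n^\xi=g_0(M\oplus\pi^nM')=g_0\sigma^nR^2\;.
$$
Thus $\alpha(t)x_n^\xi=[gR^2]$ with $g=\alpha(t)g_0\sigma^n$. Since
$\det g=t\,\pi^n\det g_0$ and $gw=\alpha(t)g_0w$, we have
$$
\deg\det g-2\deg(gw)\ \ge\ n\deg\pi-|\deg t|
+\big(\deg\det g_0-2\deg(g_0w)\big)\;.
$$

Let $U$ be a closed neighbourhood of $z$. By Lemma \ref{le:cusp},
there is $C\in\NN$, independent of $n$, such that
$\alpha(t)x_n^\xi\in U$ whenever $|\deg t|\le(n-C)\deg\pi$. For every
power $Q$ of $p$ with $sQ\ge2n+s$, Equation \eqref{eq:time} and
Proposition \ref{pr:period} now give
$$
\mu_{x_n^\xi}(U)\ \ge\ \frac{2(n-C)\deg\pi}{Q\deg\Delta}
=\kappa\;\frac{2(n-C)}{sQ}\;.
$$
The least such $Q$ satisfies $sQ<p(2n+s)$, so $\theta(U)\ge\kappa/p$
for all $\theta\in\Theta_\xi$. Along the subsequence $n=\lfloor
s(Q-1)/2\rfloor$, with $Q\to\infty$, the right hand side tends to
$\kappa$. It remains to shrink $U$ to $\{z\}$.
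\cqfd

The constant is that of \cite[\S4.1]{KPS}. Indeed, in the notation
used there, take for $\delta$ the diagonal form of $\gamma_0^{d_\nu}$.
Then $s=2r_\nu/e_\nu$ and
$\deg\Delta=2d_\nu\deg\tr\widetilde{\gamma_0}$, so that $\kappa$ is
the number called $\operatorname{LOM}(\gamma_0)$.

\medskip
\noindent{\bf Proof of Corollary \ref{co:full}. } We adapt the example
of \cite[\S4.1]{KPS}. Let $R=\FF_q[Y]$ and let
$\epsilon\in\FF_q^\times$, chosen to be a nonsquare if $p$ is odd. By
Hensel's lemma, the matrix
$\gamma=\left(\begin{smallmatrix}Y&-\epsilon\\1&0\end{smallmatrix}\right)$
has eigenvalues of degrees $-1$ and $1$ in $K_\infty$. Choose $g_0$ so
that $\delta=g_0\gamma g_0^{-1}$ is diagonal, with the eigenvalues in
this order. Then $x_0=[g_0R^2]$ is periodic and $\Delta=Y^2-4\epsilon$.
Take $\pi=\Delta$ if $p$ is odd and $\pi=Y$ if $p=2$. In both cases
$\kappa=1$.
\cqfd

\subsection{Rays which visit every periodic orbit}

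We first construct, in any prescribed direction of the Hecke tree,
vertices whose orbits follow a given periodic orbit for a time
proportional to their distance from $x_0$.

\begin{lemm}\label{le:shadow}
Let $y\in X$ be periodic, let $U$ be a neighbourhood of $Ay$, and let
$V\subset\Omega$ be open and nonempty. There are $k,C\in\NN$ such that
for every large $m$, some $\xi\in V$ satisfies
$$
\alpha(t)\,x^\xi_{k+2m}\in U\qquad{\rm whenever}\quad
C-m\deg\pi\le\deg t\le-C\;.
$$
\end{lemm}

\dem The points $[1:r]$ and $[r:1]$ with $r\in R$ are dense in
$\Omega$. Hence, for some basis $(e_1,e_2)$ of $R^2$ and some $k$, the
set $V$ contains the line through $e_1+re_2$ for every
$r\in\pi^kO_\nu$. Let $h$ be the matrix with columns $g_0e_1$ and
$\pi^kg_0e_2$, and write $y=[gR^2]$. Replacing $e_1$ by $e_1+\pi^ke_2$
and exchanging the columns of $g$ if necessary, we may assume that the
upper left entries of $h$ and $g$ are nonzero. Then
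$$
h=h_-u(r_1)\quad{\rm and}\quad g=g_-u(r_2)\;,
$$
with $h_-,g_-$ lower triangular and $r_1,r_2\in K_\infty$.

As $K_\infty/R$ is compact, there is for each $m$ an element $a\in R$
at bounded distance from $\pi^m(r_2-r_1)$. Adding $1$ if necessary, we
may assume that $a\notin\nu$. Thus $\epsilon_m=r_1+a\pi^{-m}-r_2$
satisfies $\deg\epsilon_m\le-m\deg\pi+\operatorname{O}(1)$.

Let $\xi\in V$ be the line through $ae_1+\pi^{k+m}e_2$. A vector
$c_1e_1+c_2e_2$ of $R^2$ lies in $\xi+\pi^{k+2m}O_\nu^2$ if and only if
$ac_2\equiv\pi^{k+m}c_1\bmod\pi^{k+2m}$. The solutions of this
congruence have the basis $(\pi^me_1,\;ae_1+\pi^{k+m}e_2)$. Dividing it
by $\pi^m$, we get
$$
x^\xi_{k+2m}=[h\,u(a\pi^{-m})R^2]=\beta\,y\;,\qquad{\rm where}\quad
\beta=(\beta_{ij})=h_-\,u(\epsilon_m)\,g_-^{-1}\;.
$$
As $m\to\infty$, the matrix $\beta$ tends to the lower triangular
matrix $h_-g_-^{-1}$, whose diagonal part we call $D$, and
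$\deg\beta_{12}\le-m\deg\pi+\operatorname{O}(1)$. Since $D$ preserves
the compact set $Ay$, it has a neighbourhood $W$ in $\GL_2(K_\infty)$
with $WAy\subset U$. Finally,
$$
\alpha(t)\,x^\xi_{k+2m}=
\begin{pmatrix}\beta_{11}&t^{-1}\beta_{12}\\
t\,\beta_{21}&\beta_{22}\end{pmatrix}\alpha(t)\,y\;.
$$
If $C$ is a large enough constant and $m$ is large, this matrix lies
in $W$ for all $t$ in the stated range.
\cqfd

Baire's theorem now gives the general form of Theorem \ref{th:exotic}.

\begin{theo}\label{th:exoticgen}
All the ends $\xi$ in some dense $G_\delta$ subset of $\Omega$ have the
following properties:
\begin{enumerate}
\item[(1)] for every cusp $z$, some $\theta\in\Theta_\xi$ satisfies
  $\theta(\{z\})\ge\kappa$;
\item[(2)] for every periodic $y\in X$, some $\theta\in\Theta_\xi$
  satisfies $\theta\ge\frac\kappa4\,\mu_y$.
\end{enumerate}
\end{theo}

Such a subset is uncountable, since $\Omega$ is compact with no
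isolated point. Theorem \ref{th:maingen} shows that there are
infinitely many periodic orbits, so (2) forces $\Theta_\xi$ to be
infinite.

\medskip
\dem Let $Z\subset\widehat X$ be either a single cusp or a periodic
orbit, and put $c_Z=\kappa$ or $c_Z=\kappa/4$ accordingly. There are
countably many such $Z$, because a periodic orbit is determined by the
ordered pair of eigenlines of an element of $\GL_2(R)$. Let
$(U_i)_{i\ge1}$ be decreasing closed neighbourhoods of $Z$ with
intersection $Z$, and let
$$
\Omega_{Z,i}=\big\{\xi\in\Omega\;:\;\mu_{x_n^\xi}(U_i)>c_Z-1/i
\ {\rm\ for\ some\ }n\ge i\big\}\;.
$$
This set is open, as each $x_n^\xi$ is locally constant in $\xi$. Let
us check that it is dense.

If $Z$ is a cusp, then $\Omega_{Z,i}$ contains a $\Gamma$-orbit by
Theorem \ref{th:maingen}. Every $\Gamma$-orbit is dense in $\Omega$,
since the elementary matrices over $R$ generate a dense subgroup of
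$\SL_2(O_\nu)$, which acts transitively on $\Omega$.

If $Z=Ay$, apply Lemma \ref{le:shadow} to $U_i$ and to any nonempty
open set $V$. For a large power $Q$ of $p$, take the greatest $m$ with
$2(k+2m)\le s(Q-1)$, so that $m\sim sQ/4$. By Equation \eqref{eq:time}
and Proposition \ref{pr:period}, some $\xi\in V$ satisfies
$$
\mu_{x^\xi_{k+2m}}(U_i)\ \ge\ \frac{m\deg\pi-2C}{Q\deg\Delta}\;.
$$
The right hand side tends to $\kappa/4$ as $Q\to\infty$, so $V$ meets
$\Omega_{Z,i}$.

The intersection of all the sets $\Omega_{Z,i}$ is therefore a dense
$G_\delta$. Given $\xi$ in it and given $Z$, choose $n_i\ge i$ as in
the definition of $\Omega_{Z,i}$, and let $\theta\in\Theta_\xi$ be an
accumulation point of $(\mu_{x^\xi_{n_i}})_{i\ge1}$. Then
$\theta(U_j)\ge c_Z$ for every $j$, hence $\theta(Z)\ge c_Z$. This
proves (1). If $Z=Ay$, the restriction of $\theta$ to $Z$ is
$A$-invariant, hence equal to $\theta(Z)\,\mu_y$, which proves (2).
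\cqfd

\begin{rema}\label{re:nonprincipal}{\rm
Suppose that $\nu$ is not principal. Equation \eqref{eq:ray} still
defines rays, but their lattices need not be free, so $X$ has to be
replaced by the finite disjoint union of the $G$-orbits of the classes
of projective lattices. The class group of $R$ being finite, write
$\nu^\ell=\pi R$, and put $\kappa=s\deg\pi/(\ell\deg\Delta)$.
Proposition \ref{pr:period} and its proof are unchanged.

For rational $\xi$ and $0\le i<\ell$, we have $\Lambda^\xi_{i+\ell
j}=g_0\sigma^j(M\oplus\nu^iM')$. The proofs of Lemma \ref{le:cusp} and
Theorem \ref{th:maingen} apply for each $i$, with $M\oplus\nu^iM'$ in
place of $R^2$, and show that $\xi$ has uniform $\frac\kappa p$-escape
of mass. The proof of Lemma \ref{le:shadow} also applies, the vertex
it produces being $x^\xi_{\ell(k+2m)}$. Using only the indices $n$
divisible by $\ell$, for which $x_n^\xi\in X$, one obtains Theorem
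\ref{th:exoticgen} as before.}
\end{rema}

{\small
\begin{thebibliography}{dMT}

\bibitem[AS]{AS} M.~Aka and U.~Shapira. {\it On the evolution of
continued fractions in a fixed quadratic field}. J. Anal. Math.
{\bf 134} (2018) 335--397.

\bibitem[KPS]{KPS} A.~Kemarsky, F.~Paulin and U.~Shapira. {\it Escape
of mass in homogeneous dynamics in positive characteristic}. J. Mod.
Dyn. {\bf 11} (2017) 369--407. We follow the numbering of
arXiv:1511.08318.

\bibitem[Luc]{Luc} \'E.~Lucas. {\it Th\'eorie des fonctions
num\'eriques simplement p\'eriodiques}. Amer. J. Math. {\bf 1} (1878)
184--240 and 289--321.

\bibitem[dMT]{dMT} B.~de Mathan and O.~Teuli\'e. {\it Probl\`emes
diophantiens simultan\'es}. Monatsh. Math. {\bf 143} (2004) 229--245.

\bibitem[NSS]{NSS} E.~Nesharim, U.~Shapira and N.~Soffer Aranov.
{\it Escape of mass of the Thue-Morse sequence}. Preprint,
arXiv:2503.18749.

\bibitem[PS]{PS} F.~Paulin and U.~Shapira. {\it On continued fraction
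expansions of quadratic irrationals in positive characteristic}.
Groups Geom. Dyn. {\bf 14} (2020) 81--105.

\bibitem[Ros]{Ros} M.~Rosen. {\it Number theory in function fields}.
Grad. Texts Math. {\bf 210}, Springer, 2002.

\bibitem[Ser]{Ser} J.-P.~Serre. {\it Trees}. Springer, 1980.

\bibitem[SR]{SR} N.~Soffer Aranov and S.~Robertson. {\it Escape of
mass of the $p$-Cantor sequence}. Preprint, arXiv:2510.19417.

\end{thebibliography}
}

\end{document}
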